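\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{hipo}[teor]{Hypothesis}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\mD}{\mathcal D}
\newcommand{\mI}{\mathcal I}
\newcommand{\mR}{\mathcal R}
\newcommand{\mS}{\mathcal S}
\newcommand{\mU}{\mathcal U}
\newcommand{\mW}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\wt}{\w{\cdot}t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bcero}{\mathbf 0}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\lsm}{\left[\begin{smallmatrix}}
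\newcommand{\rsm}{\end{smallmatrix}\right]}

\begin{document}
\title[Riccati inequalities and linear Hamiltonian systems]
{Riccati inequalities for nonautonomous linear Hamiltonian systems:
a short proof of the N\'u\~nez--Obaya theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N\'u\~nez and Obaya described the real parameters for which a
non-Atkinson perturbation of a family of linear Hamiltonian systems keeps its
exponential dichotomy and its Weyl function $M^+$. They form the whole
line or an open negative half-line, at whose endpoint the dichotomy is lost,
and a continuous function $\rho$ bounds the uniformly weakly disconjugate
regularizations which have dichotomy. We give a short proof of all the
assertions of their theorem, based on a strict Riccati inequality and on
a scalar comparison argument. It uses no Herglotz functions, rotation numbers
or principal solutions. It also removes the assumption that the base
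carries an ergodic measure with full support, and shows that $1/\rho$
is convex.
\end{abstract}
\maketitle

\section{Introduction}
Exponential dichotomy describes hyperbolic behavior for linear
equations with time-dependent coefficients; see Coppel \cite{copp} and Sacker
and Sell \cite{sase2,sase}. For linear Hamiltonian systems it is closely
tied to control theory. The Frequency Theorem of Yakubovich \cite{yaku}
characterizes the solvability of a periodic linear-quadratic minimization
problem on a half-line by two properties of an associated Hamiltonian system.
One is exponential dichotomy (ED). The other is the nonoscillation condition
(NC), which says that the stable Lagrange plane is the graph of a matrix $M^+$.
Nonautonomous versions are due to Fabbri {\em et al.}~\cite{fajn} and Johnson
and N\'u\~nez \cite{jonu}, and are presented in Chapter 7 of Johnson
{\em et al.}~\cite{jonnf}.

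It is therefore natural to ask how far ED and NC persist under perturbation.
Consider, along the orbits $\wt$ of a flow on a compact metric space $\W$,
the systems
\[
 \bz'=\left[\begin{array}{cc} H_1(\wt)&H_3(\wt)+\ep I_n\\
 H_2(\wt)-\alpha\Delta(\wt)&-H_1^T(\wt)\end{array}\right]\bz\,,
\]
where $H_3\ge0$ and $\Delta>0$, and assume that ED and NC hold for
$\alpha=\ep=0$. No controllability or Atkinson condition is imposed.
Theorem 7.31 of \cite{jonnf}, which follows work of Johnson
{\em et al.}~\cite{jnuo}, studies the maximal interval of values of $\alpha$
around $0$ on which ED and NC hold for $\ep=0$. It also provides a lower
semicontinuous function $\rho$ such that, for $\ep>0$, ED and uniform weak
disconjugacy (UWD) hold together exactly when $\ep<\rho(\alpha)$.

The main result of N\'u\~nez and Obaya \cite[Theorem 4.2]{nuob} completes this
description when $\W$ is the support of an ergodic measure. The interval is
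unbounded below, it contains every $\alpha$ for which ED and NC hold, and ED
fails at its right endpoint if this is finite. Moreover, $\rho$ is continuous,
and it is strictly decreasing where finite. Their proof, the only one known to us,
starts from Theorem 7.31 of \cite{jonnf}. It combines the theory of
principal solutions, the characterization of ED by the rotation number, and
the representation and analytic continuation of Herglotz matrix functions
of a complex parameter.

The purpose of this paper is to prove the whole theorem by an elementary real
argument. We show that ED and NC hold together if and only if a strict Riccati
inequality has a solution. This inequality is monotone in $\alpha$ and $\ep$,
which gives the half-line. Its solution set is convex in the variables
$(M,\alpha,1/\ep)$, so that $1/\rho$ is convex, and the continuity and strict
monotonicity of $\rho$ follow. Finally, a scalar blow-up estimate
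shows that, for $\ep>0$, NC cannot be lost while ED lasts. This settles the
behavior at the endpoint. Invariant measures play no role, so the result holds
over every compact base.

The ingredients have classical origins. The identity \eqref{3.iden} is the
completion of squares of Legendre and Picone; see Chapter 2 of Coppel
\cite{coppd}. Riccati inequalities in optimal control are studied by Willems
\cite{will}, and their convexity is a standard tool in the theory of linear
matrix inequalities \cite{befb}. Lemma~\ref{3.lemaineq} is a form of the
Lyapunov function criterion in the Frequency Theorem
\cite{yaku,fajn,jonu,jonnf}, and Lemma~\ref{3.lemareg}(i) is known
\cite[Theorems 5.17 and 5.58]{jonnf}; we prove both directly. The
regularization by $\ep$, and the idea of passing through $\ep>0$ to study the
endpoint, come from \cite{jonnf} and \cite{nuob} respectively. Our contribution
is to derive the theorem from these ingredients alone, together with the two
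improvements just mentioned.

Section \ref{sec2} contains the definitions and the standard facts about
exponential dichotomy which we take from the literature. In Section \ref{sec3}
we state the theorem, establish three lemmas, and give the proof.

\section{Preliminaries}\label{sec2}
We write $\s_n(\R)$ for the space of real symmetric $n\times n$ matrices, with
its usual order; $M>0$ means that $M$ is positive definite. Inequalities
between functions are understood pointwise, and $\n{\cdot}$ is the Euclidean
norm or the corresponding operator norm. Vectors of $\R^{2n}$ are written as
$\bz=\lsm\bx\\\by\rsm$ with $\bx,\by\in\R^n$.

Throughout the paper, $(t,\w)\mapsto\wt$ is a continuous flow on a compact
metric space $\W$. Continuous maps $H_1\colon\W\to\R^{n\times n}$ and
$H_2,H_3\colon\W\to\s_n(\R)$ define the family of linear Hamiltonian systems
\begin{equation}\label{2.hamil}
 \bz'=H(\wt)\,\bz\,,\quad\w\in\W\,,\qquad\text{where }\;
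 H=\left[\begin{array}{cc}H_1&H_3\\H_2&-H_1^T\end{array}\right].
\end{equation}
Let $U(t,\w)$ be the fundamental matrix with $U(0,\w)=I_{2n}$. If
$\lsm X\\Y\rsm$ is a $2n\times n$ matrix solution with $X^TY$ symmetric at one
time, then $X^TY$ is symmetric at all times. Wherever $X$ is invertible,
$M=YX^{-1}$ is then a symmetric solution of the Riccati equation
\begin{equation}\label{2.ric}
 M'=H_2-MH_3M-MH_1-H_1^TM\,,
\end{equation}
whose coefficients are evaluated at $\wt$.

\begin{defi}
The family \eqref{2.hamil} has {\em exponential dichotomy\/} (ED) if
$\W\times\R^{2n}$ is the Whitney sum of two closed invariant subbundles, with
fibers $l^+(\w)$ and $l^-(\w)$, and there are $\eta,\beta>0$ such that
$\n{U(t,\w)\,\bz}\le\eta\,e^{-\beta|t|}\n{\bz}$ whenever $\w\in\W$,
$\bz\in l^\pm(\w)$ and $\pm t\ge0$.
\end{defi}

The following two theorems are the only results on dichotomies that we use. The
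first one has its origin in Selgrade \cite{selg} and Sacker and Sell
\cite{sase2}, and this Hamiltonian form is proved in Chapter 1 of \cite{jonnf}.

\begin{teor}\label{2.teorED}
The family \eqref{2.hamil} has ED if and only if none of its systems has a
nonzero solution bounded on $\R$. In this case $l^\pm(\w)$ is the set of initial
data of the solutions bounded for $\pm t\ge0$, and it is a Lagrange plane: it
has dimension $n$, and $\bx_1^T\by_2=\by_1^T\bx_2$ for any two of its vectors.
\end{teor}

\begin{defi}
Let \eqref{2.hamil} have ED. The {\em Weyl function\/} $M^\pm$ {\em globally
exists\/} if, for every $\w\in\W$, the plane $l^\pm(\w)$ contains no nonzero
vector $\lsm\bcero\\\by\rsm$. It is then defined by
$l^\pm(\w)=\{\lsm\bx\\M^\pm(\w)\bx\rsm\,|\;\bx\in\R^n\}$. The
{\em nonoscillation condition\/} (NC) is the global existence of $M^+$.
\end{defi}

Let $\mS$ be the linear space of continuous maps $M\colon\W\to\s_n(\R)$ for which
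$M'(\w):=(d/dt)M(\wt)|_{t=0}$ exists and is continuous on $\W$. Since the
subbundles are continuous and invariant, a globally existing Weyl function belongs
to $\mS$ and solves \eqref{2.ric} along every orbit.

The second theorem is the roughness of ED; see Theorem 6 of \cite{sase} and
Theorems 1.92 and 1.95 of \cite{jonnf}.

\begin{teor}\label{2.teorrough}
Let \eqref{2.hamil} have ED. Then $H$ has a neighborhood $\mU$, in the space of
continuous Hamiltonian matrix functions on $\W$ with the uniform norm, such that
the family defined by each $K\in\mU$ has ED, and its planes $l^\pm_K(\w)$ depend
continuously on $(\w,K)$. If \eqref{2.hamil} satisfies NC, then $\mU$ can be
chosen so that all these families satisfy NC.
\end{teor}

\begin{defi}
The family \eqref{2.hamil} is {\em uniformly weakly disconjugate\/} (UWD) if
there is $t_0\ge0$ such that every nonzero solution of any of its systems with
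$\bx(0)=\bcero$ satisfies $\bx(t)\ne\bcero$ for $t>t_0$. (By translation along
the flow, one may equivalently require this for $t<-t_0$.)
\end{defi}

\section{Persistence of exponential dichotomy and nonoscillation}\label{sec3}
Given a continuous map $\Delta\colon\W\to\s_n(\R)$, we consider for
$\alpha\in\R$ and $\ep\ge0$ the families
\begin{equation}\label{3.hamil}
 \bz'=\left[\begin{array}{cc} H_1(\wt)&H_3(\wt)+\ep I_n\\
 H_2(\wt)-\alpha\Delta(\wt)&-H_1^T(\wt)\end{array}\right]\bz\,,\qquad\w\in\W\,.
\end{equation}
We refer to a particular one as \eqref{3.hamil}$^\alpha_\ep$. Its Lagrange planes
and Weyl functions, when they exist, are $l^\pm_\ep(\w,\alpha)$ and
$M^\pm_\ep(\w,\alpha)$, and we omit the subscript if $\ep=0$. The following
conditions are in force from now on.

\begin{hipo}\label{3.hipo}
$H_3\ge0$, $\Delta>0$, and the family \eqref{2.hamil} has ED and satisfies NC.
\end{hipo}

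The next statement is Theorem 4.2 of \cite{nuob}, without its assumption
on ergodic measures and with the convexity of $1/\rho$ added. We set $1/\infty=0$.

\begin{teor}\label{3.teormain}
Assume Hypothesis~\ref{3.hipo}, and let
\[
 \mI:=\{\alpha\in\R\,|\;\eqref{3.hamil}^\alpha_0\text{ has ED and satisfies NC}\}\,.
\]
\begin{itemize}
\item[\rm(i)] $\mI=(-\infty,\alpha^*)$ for some $\alpha^*\in(0,\infty]$. If
$\alpha_1<\alpha_2<\alpha^*$, then $M^+(\w,\alpha_1)<M^+(\w,\alpha_2)$ for all
$\w\in\W$.
\item[\rm(ii)] There is a continuous nonincreasing function
$\rho\colon\mI\to(0,\infty]$ such that, for $\alpha\in\mI$ and $\ep>0$, the
family \eqref{3.hamil}$^\alpha_\ep$ has ED and is UWD if and only if
$\ep<\rho(\alpha)$. For these values both functions $M^\pm_\ep(\w,\alpha)$
globally exist. Moreover, $1/\rho$ is convex.
\item[\rm(iii)] If $H_2-\alpha\Delta>0$, then $\alpha\in\mI$ and
$\rho(\alpha)=\infty$. If $\alpha_1<\alpha_2<\alpha^*$ and
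$\rho(\alpha_2)<\infty$, then $\rho(\alpha_1)>\rho(\alpha_2)$.
\item[\rm(iv)] If $\alpha^*<\infty$, then \eqref{3.hamil}$^{\alpha^*}_0$ does
not have ED.
\end{itemize}
\end{teor}

The restriction to $\ep>0$ in (ii) is implicit in \cite{nuob}. It is needed
because the unperturbed family may itself be UWD, as happens for
$H=\lsm0&1\\1&0\rsm$.

\subsection{Auxiliary results}
We work with the set
\[
 \mD:=\{(\alpha,\ep)\in\R\times[0,\infty)\,|\;
 \eqref{3.hamil}^\alpha_\ep\text{ has ED and satisfies NC}\}\,,
\]
which contains $(0,0)$ and is open in $\R\times[0,\infty)$ by
Theorem~\ref{2.teorrough}. For $M\in\mS$ we define
\[
 \mR^\alpha_\ep[M]:=H_2-\alpha\Delta-M(H_3+\ep I_n)M-MH_1-H_1^TM-M'\,.
\]
We use the same notation for a symmetric $C^1$ function $M(t)$, with the
coefficients evaluated along a given orbit. Thus $\mR^\alpha_\ep[M]=0$ is the
Riccati equation of \eqref{3.hamil}$^\alpha_\ep$, and
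\begin{equation}\label{3.dif}
 \mR^{\alpha_1}_{\ep_1}[M]=\mR^{\alpha_2}_{\ep_2}[M]
 +(\alpha_2-\alpha_1)\,\Delta+(\ep_2-\ep_1)\,M^2.
\end{equation}
Given such an $M$ and a solution $\bz=\lsm\bx\\\by\rsm$ of
\eqref{3.hamil}$^\alpha_\ep$, we put
\[
 \bw:=\by-M\bx\qquad\text{and}\qquad V:=\bx^T\bw\,.
\]
The system gives
\begin{align*}
 (\bx^T\by)'&=\by^T(H_3+\ep I_n)\,\by+\bx^T(H_2-\alpha\Delta)\,\bx\,,\\
 (\bx^TM\bx)'&=2\,\bx^TM(H_3+\ep I_n)\,\by+\bx^T(M'+MH_1+H_1^TM)\,\bx\,.
\end{align*}
Subtracting and completing the square, we obtain
\begin{equation}\label{3.iden}
 V'=\bw^T(H_3+\ep I_n)\,\bw+\bx^T\mR^\alpha_\ep[M]\,\bx\,.
\end{equation}

\begin{lema}\label{3.lemaineq}
Let $\alpha\in\R$ and $\ep\ge0$. Then $(\alpha,\ep)\in\mD$ if and only if
$\mR^\alpha_\ep[M]>0$ for some $M\in\mS$. Every such $M$ satisfies
$M^+_\ep(\w,\alpha)<M(\w)$ for all $\w\in\W$.
\end{lema}

\begin{proof}
If $(\alpha,\ep)\in\mD$, then $(\alpha+\delta,\ep)\in\mD$ for some $\delta>0$.
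By \eqref{3.dif}, the function $M:=M^+_\ep(\cdot,\alpha+\delta)$ satisfies
$\mR^\alpha_\ep[M]=\delta\Delta>0$.

Conversely, let $\mR^\alpha_\ep[M]>0$. By compactness and \eqref{3.iden}, there
is $c>0$ such that $V'\ge c\n{\bx}^2$ along all solutions. Let $\bz$ be a
solution which is bounded on $[0,\infty)$ or on $(-\infty,0]$. On that half-line
$|V|\le C\n{\bx}$ for a constant $C$. Hence $V$ is bounded there, and so $\bx$ is
square integrable there. It follows that $\bx$, and with it $V$, tends to zero
along a sequence of times going to the infinite end. Therefore
\begin{align}
 V(0)&\le-c\int_0^\infty\n{\bx(t)}^2dt
 &&\text{if $\bz$ is bounded on $[0,\infty)$}\,,\label{3.mas}\\
 V(0)&\ge0&&\text{if $\bz$ is bounded on $(-\infty,0]$}\,.\label{3.menos}
\end{align}
Suppose that the integral in \eqref{3.mas} vanishes. On $[0,\infty)$ we then have
$\bx=\bcero$, hence $(H_3+\ep I_n)\,\by=\bcero$, and hence $\ep\by=\bcero$ because
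$H_3\ge0$. So on this half-line $\bz$ is a bounded solution of the unperturbed
system \eqref{2.hamil}, with $\bx(0)=\bcero$. Since \eqref{2.hamil} satisfies NC,
$\bz$ is the zero solution. We have proved that
\[
 V(0)=\bx(0)^T\big(\by(0)-M(\w)\,\bx(0)\big)<0
\]
for every nonzero solution bounded on $[0,\infty)$.

By \eqref{3.menos}, no such solution is bounded on $\R$, so
Theorem~\ref{2.teorED} gives ED. No such solution has $\bx(0)=\bcero$, so NC
holds. Finally, the choice $\by(0)=M^+_\ep(\w,\alpha)\,\bx(0)$, with any
$\bx(0)\ne\bcero$, shows that $M^+_\ep(\w,\alpha)<M(\w)$.
\end{proof}

The other two lemmas concern $\ep>0$. We define the continuous functions
\[
 a(\alpha):=1+\max_\W\big(\n{H_1}+\n{H_2-\alpha\Delta}\big)\,,\qquad
 r(\alpha,\ep):=\left(\frac{2\,a(\alpha)}{\ep}
 +\frac{4\,a(\alpha)^2}{\ep^2}\right)^{1/2}.
\]

\begin{lema}\label{3.lemacota}
Let $\ep>0$ and $r=r(\alpha,\ep)$, and let $M(t)$ be a symmetric solution of
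$\mR^\alpha_\ep[M]=0$ along an orbit. If it is defined on $[0,\infty)$, then
$M(t)\ge-rI_n$ for $t\ge0$. If it is defined on $\R$, then $\n{M(t)}\le r$ for
all $t$.
\end{lema}

\begin{proof}
Fix a unit vector $\bv$, and write $a=a(\alpha)$, $k:=\bv^TM\bv$ and
$m:=\n{M\bv}\ge|k|$. Since $H_3\ge0$,
\[
 k'\le a+2am-\ep m^2\le a+\frac{2a^2}{\ep}-\frac{\ep}{2}\,m^2
 \le\frac{\ep}{2}\,(r^2-k^2)\,.
\]
We compare $k$ with the solutions of $u'=(\ep/2)(r^2-u^2)$. If $k(s)<-r$, then $k$
must reach $-\infty$ in finite time after $s$. If $k(s)>r$, then $k$ must reach
$+\infty$ in finite time before $s$. Both assertions follow.
\end{proof}

\begin{lema}\label{3.lemareg}
Let $\ep>0$, and assume that \eqref{3.hamil}$^\alpha_\ep$ has ED.
\begin{itemize}
\item[\rm(i)] This family satisfies NC if and only if it is UWD, and in that case
$M^-_\ep(\w,\alpha)$ also globally exists.
\item[\rm(ii)] If $(\alpha,\ep)$ lies in the closure of $\mD$, then it lies in $\mD$.
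\end{itemize}
\end{lema}

\begin{proof}
(i) Let $\bz$ be a nonzero solution with $\bx(0)=\bcero$ of the system given by
$\w$, and let $M$ be a symmetric solution of its Riccati equation on an interval
around $0$. By \eqref{3.iden}, on that interval
\begin{equation}\label{3.signo}
 V(0)=0\,,\qquad V'\ge0\,,\qquad V'(0)\ge\ep\n{\by(0)}^2>0\,.
\end{equation}

If NC holds, we take $M(t)=M^+_\ep(\wt,\alpha)$, which is bounded on $\R$. By
\eqref{3.signo}, $V(t)\ne0$, and so $\bx(t)\ne\bcero$, for all $t\ne0$. Thus the
family is UWD. Also $V(t)\le V(-1)<0$ for $t\le-1$, so that $\bz(t)$ does not tend
to $\bcero$ as $t\to-\infty$. Hence $\bz(0)\notin l^-_\ep(\w,\alpha)$, which means
that $M^-_\ep$ globally exists.

If the family is UWD with constant $t_0$, we take the matrix solution
$\lsm X\\Y\rsm$ with value $\lsm0_n\\I_n\rsm$ at time $-t_0-1$. Then $X(t)$ is
invertible for $t>-1$, and we can use $M=YX^{-1}$. By \eqref{3.signo} and
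Lemma~\ref{3.lemacota},
\[
 0<V(1)\le V(t)\le\n{\bx(t)}\n{\by(t)}+r(\alpha,\ep)\n{\bx(t)}^2
 \qquad\text{for $t\ge1$}\,.
\]
So $\bz(t)$ does not tend to $\bcero$ as $t\to\infty$. Hence
$\bz(0)\notin l^+_\ep(\w,\alpha)$, and NC holds.

(ii) Let $(\alpha_j,\ep_j)\in\mD$ tend to $(\alpha,\ep)$, with $\ep_j>0$.
Lemma~\ref{3.lemacota}, applied to the functions $M^+_{\ep_j}(\wt,\alpha_j)$,
shows that $\n{\by}\le r(\alpha_j,\ep_j)\n{\bx}$ on $l^+_{\ep_j}(\w,\alpha_j)$.
These planes converge to $l^+_\ep(\w,\alpha)$ by Theorem~\ref{2.teorrough}.
Therefore $\n{\by}\le r(\alpha,\ep)\n{\bx}$ on $l^+_\ep(\w,\alpha)$, which gives NC.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{3.teormain}]
By Lemma~\ref{3.lemaineq} and \eqref{3.dif},
\begin{equation}\label{3.mono}
 (\alpha_2,\ep_2)\in\mD\,,\quad\alpha_1\le\alpha_2\,,\quad0\le\ep_1\le\ep_2
 \quad\Longrightarrow\quad(\alpha_1,\ep_1)\in\mD\,.
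\end{equation}

(i) The set $\mI=\{\alpha\,|\;(\alpha,0)\in\mD\}$ is open and contains $0$, so
\eqref{3.mono} gives $\mI=(-\infty,\alpha^*)$ with $\alpha^*\in(0,\infty]$. If
$\alpha_1<\alpha_2<\alpha^*$, then
$\mR^{\alpha_1}_0[M^+(\cdot,\alpha_2)]=(\alpha_2-\alpha_1)\Delta>0$, and
Lemma~\ref{3.lemaineq} yields $M^+(\w,\alpha_1)<M^+(\w,\alpha_2)$.

\smallskip
(ii) For $\alpha\in\mI$ let $\rho(\alpha):=\sup\{\ep\,|\;(\alpha,\ep)\in\mD\}$.
Since $\mD$ is open and satisfies \eqref{3.mono}, the function $\rho$ is positive
and nonincreasing, and
\[
 \mD=\{(\alpha,\ep)\,|\;\alpha\in\mI\,,\;0\le\ep<\rho(\alpha)\}\,.
\]
Lemma~\ref{3.lemareg}(i) now gives the stated equivalence and the existence of
$M^\pm_\ep$.

To prove that $1/\rho$ is convex, take for $j=1,2$ points $\alpha_j\in\mI$, numbers
$\tau_j>1/\rho(\alpha_j)$, and weights $\theta_j>0$ with $\theta_1+\theta_2=1$.
Lemma~\ref{3.lemaineq} provides $M_j\in\mS$ with
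$\mR^{\alpha_j}_{1/\tau_j}[M_j]>0$. Put
$(\alpha,\tau,M):=\sum_j\theta_j\,(\alpha_j,\tau_j,M_j)$. Then
\[
 MH_3M\le\sum_j\theta_j\,M_jH_3M_j\qquad\text{and}\qquad
 \frac{M^2}{\tau}\le\sum_j\theta_j\,\frac{M_j^2}{\tau_j}\,.
\]
The first inequality holds because $H_3\ge0$. The second is the Cauchy--Schwarz
inequality
$\n{M\bv}^2\le\big(\sum_j\theta_j\tau_j\big)
\big(\sum_j\theta_j\n{M_j\bv}^2/\tau_j\big)$.
The remaining terms of $\mR$ are affine in $(\alpha,M)$, so that
\[
 \mR^\alpha_{1/\tau}[M]\ge\sum_j\theta_j\,\mR^{\alpha_j}_{1/\tau_j}[M_j]>0\,.
\]
Hence $(\alpha,1/\tau)\in\mD$, that is, $1/\rho(\alpha)<\tau$. Letting
$\tau_j\downarrow1/\rho(\alpha_j)$ proves the convexity. A finite convex function
on an open interval is continuous, and so $\rho\colon\mI\to(0,\infty]$ is continuous.

\smallskip
(iii) If $H_2-\alpha\Delta>0$, then $\mR^\alpha_\ep[0_n]>0$ for every $\ep\ge0$.
By Lemma~\ref{3.lemaineq}, $\alpha\in\mI$ and $\rho(\alpha)=\infty$. Now let
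$\alpha_1<\alpha_2<\alpha^*$ with $\rho(\alpha_2)<\infty$. Since $\Delta>0$, we can
choose $\alpha_0<\alpha_1$ with $H_2-\alpha_0\Delta>0$. Then $1/\rho(\alpha_0)=0$,
and convexity gives
\[
 \frac{1}{\rho(\alpha_1)}\le\frac{\alpha_1-\alpha_0}{\alpha_2-\alpha_0}\;
 \frac{1}{\rho(\alpha_2)}<\frac{1}{\rho(\alpha_2)}\,.
\]

\smallskip
(iv) Suppose that $\alpha^*<\infty$ and that \eqref{3.hamil}$^{\alpha^*}_0$ has ED.
By Theorem~\ref{2.teorrough}, ED holds on a rectangle
$\mW:=(\alpha^*-\delta,\alpha^*+\delta)\times(0,\delta)$ with $\delta>0$. The set
$\mD\cap\mW$ is open, and it is closed in $\mW$ by Lemma~\ref{3.lemareg}(ii). It
is nonempty because $\rho(\alpha^*-\delta/2)>0$. As $\mW$ is connected,
$\mW\subset\mD$. In particular $(\alpha^*,\delta/2)\in\mD$, and \eqref{3.mono} gives
$\alpha^*\in\mI$. This contradicts (i).
\end{proof}

An autonomous example from \cite{nuob} shows why the variable $1/\ep$ is the
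appropriate one. Let $H=\lsm-1&1\\0&1\rsm$ and $\Delta=1$, with $\W$ a point. The
inequality of Lemma~\ref{3.lemaineq} reads $2M-(1+\ep)M^2>\alpha$, and it is
solvable exactly when $\alpha(1+\ep)<1$. Thus $\mI=(-\infty,1)$ and
$1/\rho(\alpha)=\max(\alpha,0)/(1-\alpha)$. This function is convex, although the
set $\mD$ is not.

\begin{nota}
Besides bases which are the support of an ergodic measure, \cite{nuob} treats distal
ones. Theorem~\ref{3.teormain} also covers bases of neither type. An example is the
hull (the closure of the set of time translates) of a nonconstant continuous pair
$(H(t),\Delta(t))$ with limits as $t\to\pm\infty$. This flow is not distal, and all
its invariant measures are concentrated on the limit points.
\end{nota}

\end{document}
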